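\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\FNR}{\mathrm{FNR}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\FNP}{\mathrm{FNP}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Risk}{\mathsf{R}}
\newcommand{\Rtop}{\mathsf{R}_{\mathrm{top}}}
\newcommand{\Cross}{\mathsf{C}}
\newcommand{\Thr}{\mathsf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\Lt}{\widetilde{L}}
\newcommand{\Phib}{\overline{\Phi}}

\title{\bf Sharp tradeoffs in multiple testing:\\ Two-sided bounds for all procedures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

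\begin{abstract}
Rabinovich, Jordan and Wainwright proved a general lower bound on the false discovery rate (FDR) and false non-discovery rate (FNR) of procedures that reject the largest test statistics. Their bound requires small error rates, loses constant factors and has no converse. We replace it by three two-sided, finite-sample results. Under arbitrary dependence, we determine the achievable region of such procedures up to universal constants. For independent statistics with arbitrary null and signal distributions and a known number of signals, we treat \emph{all} procedures. The achievable region is then the convex hull of the likelihood-ratio threshold curve, up to a factor $1\pm O(D^{-1/2})$, where $D$ is the smallest expected number of errors of a fixed threshold. This rate is optimal. When $D$ is small the threshold curve can be far from optimal, and we give a one-dimensional integral that determines the region up to universal constants in every regime, together with an explicit procedure that attains it. Applications include all optimal error exponents in the Gaussian location model, and optimal exponents in a spiked dependence model for which the earlier bound is not sharp.
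\end{abstract}

\section{Introduction}

A multiple testing procedure can err by rejecting nulls or by overlooking signals. The first kind of error is commonly measured by the false discovery rate (FDR)~\cite{BH}, and the second by the false non-discovery rate (FNR), the expected fraction of signals that are missed. For a single hypothesis, the Neyman--Pearson lemma says which pairs of error probabilities are possible. This paper concerns the same question for the FDR and FNR.

Rabinovich, Jordan and Wainwright~\cite{RJW} gave a general method for proving lower bounds. Their main theorem allows arbitrary dependence, and bounds the two error rates in terms of deterministic proxies built from order statistics. It applies only to top-$K$ procedures, which reject the $K$ largest statistics, and only when both error rates are below $1/6$. It loses constant factors, and two of its four inequalities control only the larger error rate. It comes with no matching upper bound, and the authors ask whether its corollaries are sharp.

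We prove three results, each valid for every sample size and along the whole tradeoff curve. Theorem~\ref{ThmTop} keeps the setting of~\cite{RJW}. It implies the main theorem of that paper and supplies a converse. The other two results, which are our main contribution, remove the restriction to top-$K$ procedures when the statistics are independent, with no assumption on the null and signal distributions. Let $D$ be the smallest expected number of misclassified hypotheses among rules that apply a fixed test to each statistic. Theorem~\ref{ThmSharp} identifies the optimal tradeoff with relative error $O(D^{-1/2})$, however sparse the signals and however small either error rate. Theorem~\ref{ThmAll} identifies it up to universal constants for every value of $D$. For small $D$ the answer takes a different form, because the other statistics then carry useful information about each hypothesis.

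In the Gaussian location model, these results give the full set of attainable error exponents, and the exact constant in the minimax risk below the threshold for exact recovery. In the spiked dependence model of~\cite{RJW}, they give optimal exponents over all procedures. These depend on the correlation between nulls and signals, which the earlier bound does not.

\paragraph{Related work.}
Lower bounds for thresholding procedures in generalized Gaussian models are due to Arias-Castro and Chen~\cite{AC} and Rabinovich et al.~\cite{RRJW}. Three later papers are closest to ours. Abraham, Castillo and Roquain~\cite{ACR} find the minimax value of $\FDR+\FNR$ over all procedures in sparse sequence models, up to an additive $o(1)$, and its rate of decay for large signals; see also~\cite{Ghosh}. They also treat unequal signal strengths and adaptation, which we do not. Nie and Wu~\cite{NW} fix the two distributions and the proportion of signals, and show that the optimal tradeoff converges to the convex minorant of the threshold curve. The convexified curve in Theorem~\ref{ThmSharp} is theirs. What is new is a multiplicative, finite-sample bound that is uniform over distributions and sparsity levels. Butucea et al.~\cite{BMNT} study the unweighted Hamming loss with a known number of signals. They find the exact minimax rule, show that selecting the largest likelihood ratios is optimal within a factor of two, and compare with separable rules under a monotone likelihood ratio. Theorem~\ref{ThmAll} covers the FDR and every relative weight on the two errors.

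Several ideas in the proofs come from earlier work. Posterior probabilities are used to describe optimal FDR procedures in~\cite{HR,NW}, and block priors appear in~\cite{ACR,BMNT}. The comparison of shuffled samples whose numbers of signals differ by one goes back to Hannan and Robbins~\cite{HanRob}; see~\cite{HNW,LH} for recent developments. We carry out this comparison with a variant of the ``blanket'' and ``clone'' decompositions from differential privacy~\cite{BBGN,FMT}.

\section{Background and problem formulation}

\subsection{Error rates}

We observe $X=(X_1,\dots,X_n)$. A set $S\subset[n]$ of size $m$ indexes the \emph{signals}, and the other $n_0=n-m$ indices are \emph{nulls}. Throughout, $m,n_0\ge1$. For a rejection set $\I\subseteq[n]$, let $V=|\I\setminus S|$ and $M=|S\setminus\I|$ count false discoveries and missed signals, and put
\[
\FDP=\frac{V}{|\I|\vee1},\qquad \FNP=\frac Mm,\qquad \FDR=\E[\FDP],\qquad \FNR=\E[\FNP].
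\]
A pair $(\alpha,\beta)$ is \emph{achievable} in a class of procedures if some member has $\FDR\le\alpha$ and $\FNR\le\beta$.

\subsection{Models}

Theorem~\ref{ThmTop} allows $X$ to have any distribution on $\mathbb R^n$. Theorems~\ref{ThmSharp} and~\ref{ThmAll} concern the \emph{independent model}, in which the $X_i$ are independent, with law $P$ for nulls and $Q$ for signals. Here $P$ and $Q$ are any two probability measures on a common measurable space.

\subsection{Top-$K$ and label-blind procedures}

Rank real-valued statistics from largest to smallest, breaking ties by index. A \emph{top-$K$ procedure} rejects the first $K$, where $K\in\{0,\dots,n\}$ is any random variable. As in~\cite{RJW}, the set $S$ is here part of the model, so the choice of $K$ may depend on it. For $\lambda>0$, let $\Rtop(\lambda)$ be the infimum of $\lambda\,\FDR+\FNR$ over top-$K$ procedures.

A \emph{label-blind procedure} is any randomized map from $X$ to subsets of $[n]$. It may use $m$ and the distributions, but not $S$, and it must meet its error bounds for every $S$. This is what we mean by ``all procedures''. The minimax risk is
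\[
\Risk(\lambda)=\inf_{\I}\ \max_{|S|=m}\ \{\lambda\,\FDR+\FNR\}.
\]
We use it only in models that are invariant under relabeling. Running a procedure on randomly permuted data then makes both error rates independent of $S$. Hence $\Risk(\lambda)$ is also the Bayes risk when $S$ is uniformly distributed.

In either class, the set of achievable pairs is convex, is closed under increasing a coordinate, and contains $(0,1)$ and $(1,0)$. Its closure is therefore
\[
\big\{(\alpha,\beta)\in[0,\infty)^2:\ \lambda\alpha+\beta\ge\Risk(\lambda)\ \text{ for all }\lambda>0\big\},
\]
or the same set with $\Rtop$ in place of $\Risk$. Determining the risk within a given factor for all $\lambda$ thus determines the achievable region up to dilation by that factor.

\section{Main results}

Sections~\ref{SecTop} and~\ref{SecAll} state the general theorems. The remaining subsections apply them to the models considered in~\cite{RJW}.

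\subsection{Top-$K$ procedures under arbitrary dependence}\label{SecTop}

For integers $a\ge1$ and $1\le b\le m$, say that an \emph{$(a,b)$-crossing} occurs if the $a$th highest null is ranked above the $b$th lowest signal. Let $p(a,b)$ be its probability, with $p(a,b)=0$ if $a>n_0$. Define
\[
\Cross(\lambda)=\int_0^{\min\{1,\lambda\}}p\big(\lfloor mx/\lambda\rfloor+1,\ \lfloor mx\rfloor+1\big)\,dx .
\]

\begin{thm}\label{ThmTop}
Let $X$ have any distribution on $\mathbb R^n$.
\begin{enumerate}
\item[(a)] For $a\le n_0$ and $b\le m$, every top-$K$ procedure satisfies $\P[V\ge a\text{ or }M\ge b]\ge p(a,b)$, with equality for the constant $K=m+a-b$. Moreover, every top-$K$ procedure satisfies
\begin{equation}\label{EqCross}
\Big(1+\frac ma\Big)\FDR+\frac mb\,\FNR\ \ge\ p(a,b).
\end{equation}
\item[(b)] For every $\lambda>0$, we have $\frac12\Cross(\lambda)\le\Rtop(\lambda)\le4\,\Cross(\lambda)$.
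\item[(c)] The constant $K=m$ has $\FDR=\FNR=\Cross(1)$.
\end{enumerate}
\end{thm}

Neither coefficient in~\eqref{EqCross} can be lowered. If the ranking always consists of $m-b$ signals, then $a$ nulls, then $b$ signals, then the other nulls, both $K=m-b$ and $K=m+a$ give equality.

Inequality~\eqref{EqCross} implies Theorem~1 of~\cite{RJW}. Given an achievable pair $(\alpha,\beta)$ and $\epsilon>2\max\{\alpha,\beta\}$, that paper sets $k_-=(1-\beta/\epsilon)m$ and $k_+=m/(1-\alpha/\epsilon)$, treating both as integers. Its proxies have the form $\FDP^*_\pm=a_\pm/m$ and $\FNP^*_\pm=b_\pm/m$, where $b_\pm=m-k_\pm+a_\pm$, $a_-\le m$, and $p(a_\pm,b_\pm)\ge1-\epsilon$ unless one of the two indices is zero. We have $\beta m/b_-\le\epsilon$ because $b_-\ge m-k_-$, and $\alpha(1+m/a_+)\le\epsilon$ because $a_+\ge k_+-m$. So~\eqref{EqCross} gives
\[
\alpha\ge\tfrac12(1-2\epsilon)\,\FDP_-^*\qquad\text{and}\qquad\beta\ge(1-2\epsilon)\,\FNP_+^*.
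\]
The other two inequalities of that theorem follow from the identities $\FNP^*_-=\FDP^*_-+\beta/\epsilon$ and $\FDP_+^*=\FNP^*_++\alpha/(\epsilon-\alpha)$.

\subsection{All procedures in the independent model}\label{SecAll}

\subsubsection{Two deterministic proxies}

Let $\nu_0=n_0P$ and $\nu_1=mQ$, let $L=d\nu_1/d\nu_0\in[0,\infty]$ be the ratio of their densities, and write $L_i=L(X_i)$. Suppose that one test $\phi$, with values in $[0,1]$, is applied separately to every statistic. Its expected numbers of false discoveries and misses are $v=\int\phi\,d\nu_0$ and $w=\int(1-\phi)\,d\nu_1$. The set $\mathcal K$ of such pairs $(v,w)$ is compact and convex~\cite[Section~3.2]{LR}. Define
\[
h(\theta)=\min_{(v,w)\in\mathcal K}(\theta v+w)=\int\min\{\theta\,d\nu_0,d\nu_1\},\qquad D=h(1).
\]
The function $h$ is continuous, concave and nondecreasing, and $h(\theta)\le\min\{n_0\theta,m\}$.

The first proxy replaces the random counts in the loss by their means:
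\[
\Thr(\lambda)=\inf_{(v,w)\in\mathcal K}F_\lambda(v,w),\qquad F_\lambda(v,w)=\lambda\,\frac{v}{v+m-w}+\frac wm,
\]
with $0/0=0$. Since $F_\lambda$ is nondecreasing in both arguments, the Neyman--Pearson lemma reduces this infimum to likelihood ratio tests.

For the second proxy, put $\theta_*=\sup\{\theta\ge0:h(\theta)\ge m\theta\}\in[0,1]$ and $\Lt=\max\{L,\theta_*\}$. Define
\[
\Psi(\lambda)=\int\psi\big(\Lt/\lambda\big)\,dQ,\qquad \psi(z)=\frac{\min\{1,z,h(z)\}}{z},\qquad\psi(\infty)=0 .
\]
We will use the identity
\begin{equation}\label{EqHbar}
\bar h(\theta):=\min\{h(\theta),m\theta\}=\int\min\{1,\theta/\Lt\}\,d\nu_1 .
\end{equation}
Indeed, for $\theta\ge\theta_*$ the integrand equals $\min\{1,\theta/L\}$, so the integral is $h(\theta)\le m\theta$. For $\theta<\theta_*$ it equals $(\theta/\theta_*)\min\{1,\theta_*/L\}$, so the integral is $m\theta\le h(\theta)$. If $D\ge1$, then $\psi(z)=\min\{1,1/z\}$, and so
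\begin{equation}\label{EqLargeD}
\Psi(\lambda)=\min\{\lambda,\ h(\lambda)/m\}\qquad\text{when }D\ge1 .
\end{equation}

\subsubsection{Why these proxies arise}

If hypothesis $i$ is a signal, the other statistics contain $m-1$ signals. If it is a null, they contain $m$. Deciding about $i$ therefore combines the observation $X_i$ with an attempt to count the signals among the rest. When $D$ is large, of order $D$ statistics are ambiguous, a difference of one is hidden by fluctuations of order $\sqrt D$, and counting is nearly useless. This leads to $\Thr$. When $D$ is small, counting is informative, and $\psi$ measures its error. The truncation at $\theta_*$ reflects the fact that the FDP never exceeds one, however many nulls are rejected.

This reasoning suggests a procedure. Let
\[
z_0=\sup\{z\in[0,1]:h(z)\ge z\},\qquad z_1=\inf\{z\ge1:h(z)\ge1\}\in[1,\infty],
\]
and let $\clip$ denote projection onto $[z_0,z_1]$. Let $Z_i$ be the $m$th largest of the values $L_j$, $j\ne i$. The \emph{clipped threshold procedure} forms the set
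\begin{equation}\label{EqProc}
\I_0=\big\{i:\ \Lt(X_i)>\lambda\clip(Z_i)\big\}.
\end{equation}
It rejects $\I_0$ if $|\I_0|\ge m/2$, and rejects nothing otherwise. For $m=1$, comparing a likelihood with that of its best competitor is a rule from Forney's work on decoding with erasures~\cite{Forney}.

\subsubsection{The optimal tradeoff}

\begin{thm}\label{ThmSharp}
In every independent model with $n_0\ge2$ and $D>0$, and for every $\lambda>0$,
\[
\Big(1-\frac{200}{\sqrt D}\Big)\Thr(\lambda)\ \le\ \Risk(\lambda)\ \le\ \frac{n_0}{n_0-1}\,\Thr(\lambda).
\]
\end{thm}

Since $n_0\ge D$, the ratio $\Risk/\Thr$ tends to one, uniformly in $\lambda$, along any sequence of models with $D\to\infty$. The next theorem is informative for every $D$. We have not optimized the numerical constants in either result.

\begin{thm}\label{ThmAll}
In every independent model and for every $\lambda>0$,
\[
\frac1{150}\,\Psi(\lambda)\ \le\ \Risk(\lambda)\ \le\ 2\,\Psi(\lambda).
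\]
The clipped threshold procedure satisfies the upper bound.
\end{thm}

The following proposition, proved in Appendix~\ref{AppProp}, shows that the rate in Theorem~\ref{ThmSharp} is optimal. It also shows that any large improvement over~\eqref{EqLargeD} for small $D$ requires knowing $m$ exactly.

\begin{prop}\label{PropExtra}
(a) There are independent models with $D\to\infty$ and $\Risk(1)/\Thr(1)\le1-(1+o(1))/\sqrt{\pi D}$.

(b) If $n\ge2m+1$, then every label-blind procedure in the independent model has $\lambda\,\FDR+\FNR\ge\bar h(\lambda)/(28m)$ for some $S$ of size $m$ or $m+1$.
\end{prop}

\subsection{Application 1: The Gaussian location model}

Let $m=\lceil n^{1-s}\rceil$ and $\mu=\sqrt{2r\log n}$, where $0<s<1$ and $r>s$ are fixed. Call a pair of positive exponents $(\kappa_\alpha,\kappa_\beta)$ \emph{attainable} in a class if the class contains procedures with $\FDR\le n^{-\kappa_\alpha+o(1)}$ and $\FNR\le n^{-\kappa_\beta+o(1)}$.

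\begin{cor}\label{CorGauss}
Let $P=N(0,1)$ and $Q=N(\mu,1)$, and consider all label-blind procedures.
\begin{enumerate}
\item[(a)] If $\sqrt r\le1+\sqrt{1-s}$, then $(\kappa_\alpha,\kappa_\beta)$ is attainable if and only if $\sqrt{s+\kappa_\alpha}+\sqrt{\kappa_\beta}\le\sqrt r$. If $\sqrt r<1+\sqrt{1-s}$, then the minimax value of $\FDR+\FNR$ is
\[
\Risk(1)=(1+o(1))\,\frac{2r^{3/2}}{(r^2-s^2)\sqrt{\pi\log n}}\ n^{-(r-s)^2/(4r)} .
\]
\item[(b)] If $\sqrt r>1+\sqrt{1-s}$, then $(\kappa_\alpha,\kappa_\beta)$ is attainable if and only if, for all $u\in[\sqrt s,\sqrt r]$ and $y\in[\sqrt{1-s},\sqrt r-1]$,
\[
\kappa_\alpha\le u^2+y^2-1\qquad\text{or}\qquad\kappa_\beta\le(\sqrt r-u)^2+(\sqrt r-y)^2-1 .
\]
In this range, $\Risk(1)=n^{-(\sqrt r-1)^2+o(1)}$ if $r\le4$, and $\Risk(1)=n^{1-r/2+o(1)}$ if $r\ge4$.
\end{enumerate}
\end{cor}

For top-$K$ procedures and $r<1$, the necessary condition in (a) is Corollary~1 of~\cite{RJW}, and the exponent $(r-s)^2/(4r)$ is known from~\cite{RRJW,ACR}. Part (b) describes the faster decay that is possible above the exact recovery threshold when $m$ is known. The results of~\cite{BMNT} offer another route to its last sentence, which concerns equal weights.

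\subsection{Application 2: Dependent Gaussian models}

Keep the same $m$ and $\mu$. In the \emph{spiked model}, $X_i=\sigma_0U_i+Y_0$ for nulls and $X_i=\mu+\sigma_1U_i+Y_1$ for signals. The $U_i$ are independent standard normals. The pair $(Y_0,Y_1)$ is centered Gaussian and independent of them, with fixed variances $\rho_0,\rho_1\in[0,1)$ and covariance $\rho_c$, and $\sigma_j=\sqrt{1-\rho_j}$. Put $\tau=\sqrt{\rho_0+\rho_1-2\rho_c}$.

\begin{cor}\label{CorSpiked}
In the spiked model, let $0<\kappa_\alpha,\kappa_\beta<1-s$. The condition
\begin{equation}\label{EqSpiked}
\max_{0\le t\le\min\{\kappa_\alpha,\kappa_\beta\}}\Big\{\sigma_0\sqrt{s+\kappa_\alpha-t}+\sigma_1\sqrt{\kappa_\beta-t}+\tau\sqrt t\Big\}\le\sqrt r
\end{equation}
is necessary for $(\kappa_\alpha,\kappa_\beta)$ to be attainable by top-$K$ procedures, and also for it to be attainable by label-blind procedures. When it holds, the pair is attained by a procedure that belongs to both classes.
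\end{cor}

Corollary~3 of~\cite{RJW} is the constraint at $t=0$. If $\tau>0$, the expression in braces has infinite slope there, so that bound is not sharp.

In the \emph{grouped model} of~\cite{RJW}, each signal equals $\mu+W_g$ and has a group of nulls equal to $W_g$. The $W_g$ and the remaining nulls are independent standard normals. Corollary~4 of that paper gives the necessary condition $\sqrt{s+\kappa_\alpha}+\sqrt{\kappa_\beta}\le\sqrt r$ for top-$K$ procedures. This bound is sharp. Under that condition, the threshold $\sqrt{2(s+\kappa_\alpha)\log n}$ has $\E V\le mn^{-\kappa_\alpha}$ and $\E M\le mn^{-\kappa_\beta}$, and Lemma~\ref{LemLoss} below converts these into bounds on the FDR and FNR. On the other hand, rejecting $i$ whenever $X_i-\mu$ equals another observation almost surely makes no error. So Theorem~\ref{ThmTop} cannot be extended to all procedures.

\subsection{Application 3: Lehmann and scale alternatives}

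Suppose that $2\le m\le n/2$. In the Lehmann model, $P$ is uniform on $[0,1]$ and $Q$ has distribution function $u^\gamma$, with $0<\gamma<1$. In the scale model, $P$ and $Q$ are the laws of $|U|$ and $\sigma|U|$, with $U$ standard normal and $\sigma>1$. Writing $\Phib$ for the normal tail, $\Thr(\lambda)$ is the infimum of $F_\lambda$ along the respective curves
\[
(v,w)=\big(n_0u,\ m(1-u^\gamma)\big)\qquad\text{and}\qquad(v,w)=\big(2n_0\Phib(t),\ m-2m\Phib(t/\sigma)\big).
\]
The ratio $dQ/dP$ is at least $\gamma$ in the first model and $1/\sigma$ in the second, so $D\ge\gamma m$ and $D\ge m/\sigma$. By Theorem~\ref{ThmSharp}, these curves give the optimal tradeoff with relative errors $O((\gamma m)^{-1/2})$ and $O((\sigma/m)^{1/2})$, uniformly in $n$ and $\lambda$.

\section{Proofs}

\subsection{Technical tools}

The first tool relates proportions to counts.

\begin{lem}\label{LemLoss}
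Every rejection set $\I$ satisfies $\FDP\ge V/(V+m)\ge\min\{V,m\}/(2m)$. If $\I$ is replaced by the empty set whenever $|\I|<m/2$, the new set satisfies $\FDP\le2\min\{V,m\}/m$ and $\FNP\le2M/m$, where $V$ and $M$ refer to the original set.
\end{lem}

\begin{proof}
We have $|\I|=V+m-M\le V+m$, which gives the first claim. If $|\I|\ge m/2$, then $\FDP\le\min\{1,2V/m\}$. Otherwise $M>m/2$, and the empty set has $\FDP=0$ and $\FNP=1\le2M/m$.
\end{proof}

The other three tools concern the independent model and are proved in Appendix~\ref{AppTools}. Let $\Pi_{j,k}$ be the law of $j$ draws from $Q$ and $k$ draws from $P$, all independent, listed in uniformly random order. Let $\xi$ be the density ratio $d\Pi_{m,n_0-1}/d\Pi_{m-1,n_0}$ evaluated at a sample from $\Pi_{m-1,n_0}$. The difficulty of counting signals is measured by
\[
g(\theta)=\int\min\{\theta\,d\Pi_{m,n_0-1},\ d\Pi_{m-1,n_0}\}=\E\min\{1,\theta\xi\}.
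\]

\begin{lem}\label{LemCount}
For all $z>0$, we have $g(1/z)\ge\psi(z)/3$. If $D>0$, then $g(1)\ge1-(2D)^{-1/2}$.
\end{lem}

\begin{lem}\label{LemHamming}
If $S$ is uniform, every label-blind procedure satisfies $\E[\lambda V+M]\ge\E\,h(\lambda\xi)$.
\end{lem}

\begin{lem}\label{LemUniform}
Suppose that $0<L<\infty$, and let $\widehat h(\theta)=\sum_{i=1}^n\min\{\theta,L_i\}/(1+L_i)$. Then
\[
\E\sup_{\theta>0}\Big|\frac{\widehat h(\theta)}{h(\theta)}-1\Big|\le\frac{96}{\sqrt D}.
\]
\end{lem}

\subsection{Proof of Theorem~\ref{ThmTop}}

Let $V_k$ and $M_k=m-k+V_k$ be the error counts of the top $k$. The first is nondecreasing in $k$ and the second is nonincreasing. We claim that
\begin{equation}\label{EqCrossEvent}
\{\text{an $(a,b)$-crossing occurs}\}=\{V_k\ge a\text{ or }M_k\ge b,\text{ for every }k\}.
\end{equation}
If the crossing occurs and $V_k<a$, then the $a$th highest null is not rejected, and so neither are the $b$ lowest signals. If it does not occur, let $k$ be the rank of the $b$th lowest signal. Then $M_k=b-1$ and $V_k<a$. This proves~\eqref{EqCrossEvent}, and with it the first inequality in (a).

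At $k=m+a-b$, the conditions $V_k\ge a$ and $M_k\ge b$ are equivalent. If they hold there, monotonicity shows that one of them holds at every $k$. This proves the equality in (a). Inequality~\eqref{EqCross} follows because $\one\{V\ge a\}\le(1+m/a)\FDP$ by Lemma~\ref{LemLoss}, and $\one\{M\ge b\}\le(m/b)\FNP$. Taking $a=b$ gives $\P[V_m\ge a]=p(a,a)$, and summing over $a$ proves (c).

For (b), let $N=m^{-1}\min_k\max\{\lambda\min\{V_k,m\},M_k\}$. By Lemma~\ref{LemLoss}, every $k$ has $\lambda\,\FDP+\FNP\ge N/2$. By the same lemma, the minimizing $k$, replaced by $0$ if it is below $m/2$, has loss at most $4N$. It remains to show that $\E N=\Cross(\lambda)$. The choices $k=0$ and $k=n$ give $N\le\min\{1,\lambda\}$. For $0\le x<\min\{1,\lambda\}$, we have $N>x$ exactly when every $k$ has $V_k>mx/\lambda$ or $M_k>mx$. By~\eqref{EqCrossEvent}, this has probability $p(\lfloor mx/\lambda\rfloor+1,\lfloor mx\rfloor+1)$. Integrating over $x$ completes the proof. \qed

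\subsection{Proof of Theorem~\ref{ThmSharp}}

\paragraph{Upper bound.}
Apply a test with $(v,w)\in\mathcal K$ independently to each statistic. If $v=0$, the FDR is zero. Otherwise, summing over the nulls gives $\FDR=v\,\E[1/(1+Y)]$, where $Y$ counts the rejections among all hypotheses but one fixed null. As $Y$ is a sum of independent Bernoulli variables,
\[
\E\frac1{1+Y}=\int_0^1\E x^Y\,dx\le\int_0^1e^{-(1-x)\E Y}\,dx\le\frac1{\E Y}.
\]
Now $\E Y\ge(1-1/n_0)(v+m-w)$ and $\FNR=w/m$, which proves the upper bound.

\paragraph{Reductions for the lower bound.}
We may assume that $D\ge1$. We may also assume that $0<L<\infty$. To see this, replace each observation, with probability $\epsilon$, by an independent draw from $(P+Q)/2$. The new likelihood ratio is positive and finite. The set $\mathcal K$ can only shrink, so $D$ and $\Thr$ can only increase. Since the loss is bounded, the new minimax risk tends to the old one as $\epsilon\to0$.

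Let $S$ be uniform. Given $X$, the probability that $S=A$ is proportional to $\prod_{i\in A}L_i$. Write $e_j$ for the $j$th elementary symmetric polynomial in $L_1,\dots,L_n$, and $e_j^{(i)}$ for the same polynomial with $L_i$ omitted. Then
\[
\pi_i:=\P[i\in S\mid X]=\frac{L_i}{L_i+\xi_i},\qquad\text{where }\xi_i=\frac{e^{(i)}_m}{e^{(i)}_{m-1}}.
\]
For the set $\I$ chosen by a procedure, put $v=\sum_{i\in\I}(1-\pi_i)$ and $w=\sum_{i\notin\I}\pi_i$. Since $\sum_i\pi_i=m$, we have $|\I|=v+m-w$. The conditional expected loss, given $X$ and $\I$, is therefore exactly $F_\lambda(v,w)$.

\paragraph{Step 1: The $\xi_i$ are all close to one.}
Newton's inequalities give $e^{(i)}_{j-1}e^{(i)}_{j+1}\le(e^{(i)}_j)^2$. Together with $e_j=e_j^{(i)}+L_ie_{j-1}^{(i)}$, they imply that for every $i$,
\[
\xi_-:=\frac{e_{m+1}}{e_m}\ \le\ \xi_i\ \le\ \frac{e_m}{e_{m-1}}=:\xi_+ .
\]
The data have law $\Pi_{m,n_0}$, and $\Pi_{j,n-j}$ has density $(n_0/m)^je_j/\binom nj$ with respect to $P^{\otimes n}$. Hence
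\[
\frac{d\Pi_{m+1,n_0-1}}{d\Pi_{m,n_0}}=\frac{m+1}m\,\xi_-,\qquad\frac{d\Pi_{m-1,n_0+1}}{d\Pi_{m,n_0}}=\frac{n_0+1}{n_0}\cdot\frac1{\xi_+}.
\]
Apply Lemma~\ref{LemCount} with $(m+1,n_0)$ in place of $(m,n_0)$, which does not decrease $D$. Since $m\ge D\ge1$, we obtain
\[
\E\min\{1,\xi_-\}\ge\frac m{m+1}\big(1-(2D)^{-1/2}\big)\ge1-\frac2{\sqrt D}.
\]
Using $(m,n_0+1)$ gives the same bound for $\E\min\{1,1/\xi_+\}$. So $\Gamma_1=\min\{1,\xi_-,1/\xi_+\}$ satisfies $\E\Gamma_1\ge1-4/\sqrt D$.

\paragraph{Step 2: The pair $(v,w)$ nearly satisfies the constraints defining $\mathcal K$.}
For every $\theta>0$,
\[
\theta v+w\ge\sum_i\min\{\theta(1-\pi_i),\pi_i\}=\sum_i\frac{\min\{\theta\xi_i,L_i\}}{\xi_i+L_i}\ge\Gamma_1\widehat h(\theta).
\]
The last step holds because the $i$th term is at least $\min\{\xi_i,1/\xi_i\}$ times its value at $\xi_i=1$. Set $\Gamma=\Gamma_1\min\{1,\inf_\theta\widehat h(\theta)/h(\theta)\}\in[0,1]$. By Step~1 and Lemma~\ref{LemUniform},
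\begin{equation}\label{EqGamma}
\E\Gamma\ge1-\frac{100}{\sqrt D},\qquad\text{and}\qquad\theta v+w\ge\Gamma h(\theta)\ \text{ for all }\theta>0 .
\end{equation}

\paragraph{Step 3: A deterministic comparison.}
Write $F=F_\lambda(v,w)$. We show that $F\ge(2\Gamma-1)\Thr(\lambda)$; taking expectations then proves the theorem. Since $\Thr(\lambda)\le F_\lambda(0,m)=1$, the claim is clear if $F\ge\Gamma$. Suppose that $F<\Gamma$.

By~\eqref{EqGamma} and the separating hyperplane theorem, $(v,w)/\Gamma$ lies in the closed convex set $\mathcal K+[0,\infty)^2$. (The two coordinate directions cannot separate, as $\mathcal K$ contains $(0,m)$ and $(n_0,0)$.) Put $\alpha=v/(v+m-w)$ and $\beta=w/m$, so that $F=\lambda\alpha+\beta$ and $\beta\le F<\Gamma$. Monotonicity of $F_\lambda$ gives
\[
\Thr(\lambda)\le\frac{\lambda v}{v+m(\Gamma-\beta)}+\frac\beta\Gamma\le\lambda\alpha\,\frac{1-\beta}{\Gamma-\beta}+\frac\beta\Gamma=\lambda\alpha+\frac\beta\Gamma+(1-\Gamma)\frac{F-\beta}{\Gamma-\beta}\le\frac{2-\Gamma}\Gamma\,F,
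\]
where the last step uses $(F-\beta)/(\Gamma-\beta)\le F/\Gamma$. The claim follows because $\Gamma/(2-\Gamma)\ge2\Gamma-1$. \qed

\subsection{Proof of Theorem~\ref{ThmAll}}\label{SecProofAll}

\paragraph{Lower bound.}
We first construct an auxiliary independent model, whose quantities carry primes, such that
\begin{equation}\label{EqReduce}
h'\ge\bar h/5\qquad\text{and}\qquad\Risk(\lambda)\ge\frac1{2m}\inf\E[\lambda V'+M'].
\end{equation}
The infimum is over label-blind procedures in the auxiliary model, with a uniform signal set. If $n_0\le m$, then $V\le m$, and by Lemma~\ref{LemLoss} the original model will do.

If $n_0>m$, form $2m$ disjoint blocks of $k=\lfloor n/(2m)\rfloor\ge n/(4m)$ indices. Choose $m$ blocks uniformly, and place one signal at a uniform position in each. All other indices are null. The blocks form an independent model with $m$ signals and $m$ nulls, in which $P'=P^{\otimes k}$ and $Q'$ is the mixture over the position of the signal. Indices outside the blocks act as independent randomization. Given a procedure, reject each block that contains a rejected index. Then $V'\le\min\{V,m\}$ and $M'\le M$, so Lemma~\ref{LemLoss} gives the second part of~\eqref{EqReduce}.

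For the first part, let $\Lambda_1,\dots,\Lambda_k$ be independent copies of $dQ/dP$ under $P$. For nonnegative numbers, $\min\{1,\sum_jy_j\}\ge1-\prod_j(1-\min\{1,y_j\})$. Therefore
\begin{equation}\label{EqBlock}
h'(\theta)=m\theta\,\E\min\Big\{1,\sum_{j=1}^k\frac{\Lambda_j}{k\theta}\Big\}\ge m\theta(1-e^{-x}),\qquad x=\frac1{m\theta}\int\min\{mk\theta\,dP,d\nu_1\}.
\end{equation}
Since $mk\ge n_0/4$, we have $x\ge y/4$, where $y=\bar h(\theta)/(m\theta)\le1$. As $1-e^{-y/4}\ge y/5$ on $[0,1]$, this proves~\eqref{EqReduce}.

Because $m\ge1$, we have $\min\{1,z,\bar h(z)\}=\min\{1,z,h(z)\}$, and so $\psi'\ge\psi/5$. Lemma~\ref{LemHamming}, identity~\eqref{EqHbar}, Fubini's theorem and Lemma~\ref{LemCount} now give
\[
\E[\lambda V'+M']\ge\frac15\,\E\,\bar h(\lambda\xi')=\frac15\int g'(\lambda/\Lt)\,d\nu_1\ge\frac1{15}\int\psi'(\Lt/\lambda)\,d\nu_1\ge\frac m{75}\,\Psi(\lambda).
\]
Combining this with~\eqref{EqReduce} proves the lower bound.

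\paragraph{Upper bound.}
Fix $S$, and let $V$ and $M$ refer to the set $\I_0$ in~\eqref{EqProc}. By Lemma~\ref{LemLoss}, it suffices to show that $\E[\lambda\min\{V,m\}+M]\le m\Psi(\lambda)$. Put
\[
W_1=\clip\Big(\min_{j\in S}L_j\Big),\qquad W_0=\clip\Big(\max_{j\notin S}L_j\Big).
\]
If $i$ is a null, the other indices include all $m$ signals, so $\clip(Z_i)\ge W_1$. If $i$ is a signal, they include only $m-1$ signals, so $\clip(Z_i)\le W_0$. Note that $W_1$ is independent of the nulls and $W_0$ is independent of the signals. Consequently
\[
\E M\le\int\P[W_0\ge\Lt(x)/\lambda]\,\nu_1(dx),\qquad\E\big[\min\{V,m\}\mid W_1\big]\le\min\{m,\nu_0(\Lt>\lambda W_1)\}.
\]
For every $t\ge0$, we have $\min\{m,\nu_0(\Lt>t)\}\le\int_{\{\Lt>t\}}\Lt^{-1}\,d\nu_1$. Indeed, the right side equals $\nu_0(\Lt>t)$ if $t\ge\theta_*$, and it equals $h(\theta_*)/\theta_*=m$ if $t<\theta_*$. It follows that
\[
\E[\lambda\min\{V,m\}+M]\le\int\chi(\Lt/\lambda)\,d\nu_1,\qquad\chi(z)=\frac{\P[W_1<z]}z+\P[W_0\ge z].
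\]
It remains to check that $\chi\le\psi$. We have $\chi(\infty)=0$, because $W_0$ is almost surely finite. For $0<z<\infty$ there are three cases. If $z\le z_0$, then $\chi(z)=1=\psi(z)$. If $z>z_1$, then $\chi(z)=1/z=\psi(z)$. If $z_0<z\le z_1$, then $h(z)\le\min\{1,z\}$, and the union bound gives
\[
\chi(z)\le\frac{\nu_1(L<z)}z+\nu_0(L\ge z)=\frac{h(z)}z=\psi(z).
\]
This completes the proof. \qed

\subsection{Proof of Corollary~\ref{CorGauss}}

In this proof and the next, put $\alpha=n^{-\kappa_\alpha}$, $\beta=n^{-\kappa_\beta}$ and $\lambda=\beta/\alpha$. The exponents are attainable in a class exactly when its optimal risk at $\lambda$ is at most $\beta n^{o(1)}$. Write $q=\sqrt r$, and let $\doteq$ denote equality up to a factor $n^{o(1)}$ that is uniform in the arguments.

Let $\varphi$ be the standard normal density. Then $h(\theta)$ is the integral of $f(x)=\min\{\theta n_0\varphi(x),m\varphi(x-\mu)\}$, which is maximal at some $x^*\in[0,\mu]$. Since $\log f(x)+x^2/2$ is concave, $\int f\le\sqrt{2\pi}f(x^*)$. Since $\log f$ is $(1+\mu)$-Lipschitz on $[-1,\mu+1]$, also $\int f\ge f(x^*)/(e(1+\mu))$. Thus
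\[
h(\theta)\doteq\max_{0\le u\le q}\min\big\{\theta n^{1-u^2},\ n^{1-s-(q-u)^2}\big\}.
\]
Substituting in the definitions of $\bar h$ and $\psi$, with $y=q-u$ in the second, gives
\begin{align*}
\bar h(\theta)/m&\doteq\max_{\sqrt s\le u\le q}\min\big\{\theta n^{s-u^2},\ n^{-(q-u)^2}\big\},\\
\psi(z)&\doteq\max_{0\le y\le q}\min\big\{n^{-((q-y)^2-1)_+},\ z^{-1}n^{-(y^2-1+s)_+}\big\}.
\end{align*}
The function $\psi$ is nonincreasing and $z\psi(z)$ is nondecreasing. Hence $\psi(x)\ge\psi(z)\min\{1,z/x\}$ for all $x,z>0$, and the reverse inequality holds within a factor of two if $z\le x<2z$. Take $x=\Lt/\lambda$ and integrate using~\eqref{EqHbar}:
\[
\sup_{z>0}\ \psi(z)\,\bar h(\lambda z)/m\ \le\ \Psi(\lambda)\ \le\ 2\sum_{z\in2^{\mathbb Z}}\psi(z)\,\bar h(\lambda z)/m .
\]
Each term is at most $\min\{\lambda z,1/z\}$, and the supremum is at least a fixed power of $n$. So the sum exceeds the supremum by at most a factor $O(\log n)$. For positive constants, $\sup_z\min\{a_1,a_2/z\}\min\{b_1z,b_2\}=\min\{a_2b_1,a_1b_2\}$. Theorem~\ref{ThmAll} therefore yields
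\[
\Risk(\lambda)\doteq\max_{\sqrt s\le u\le q,\ 0\le y\le q}\min\{\lambda n^{-A},n^{-B}\},
\]
where $A=u^2-s+(y^2-1+s)_+$ and $B=(q-u)^2+((q-y)^2-1)_+$. So the exponents are attainable if and only if every $(u,y)$ satisfies $\kappa_\alpha\le A$ or $\kappa_\beta\le B$.

\paragraph{Part (a).}
The choice $y=\min\{q,\sqrt{1-s}\}$ makes both positive parts vanish. The condition then fails exactly when some $u\in[\sqrt s,q]$ satisfies $q-\sqrt{\kappa_\beta}<u<\sqrt{s+\kappa_\alpha}$. This proves the first claim.

For the second, note that $F_1(v,w)\ge(v+w)/(m+v+w)$, and that $F_1(v,w)\le D/(m-D)$ if $v+w=D<m$. Thus, in any model with $D<m$,
\begin{equation}\label{EqT1}
\frac D{m+D}\le\Thr(1)\le\frac D{m-D}.
\end{equation}
Here $D=n_0\Phib(x)+m\Phib(\mu-x)$, where $x=\mu/2+\mu^{-1}\log(n_0/m)$ solves $n_0\varphi(x)=m\varphi(\mu-x)$. By Mills' ratio,
\[
\frac Dm\sim\varphi(\mu-x)\Big(\frac1x+\frac1{\mu-x}\Big)\sim\frac{2r^{3/2}}{(r^2-s^2)\sqrt{\pi\log n}}\ n^{-(r-s)^2/(4r)} .
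\]
The inequality $q<1+\sqrt{1-s}$ is equivalent to $(r-s)^2/(4r)<1-s$, so $D\to\infty$. Theorem~\ref{ThmSharp} and~\eqref{EqT1} give $\Risk(1)\sim D/m$.

\paragraph{Part (b).}
Projecting $y$ onto $[\sqrt{1-s},q-1]$ increases neither $A$ nor $B$. On that interval, $A=u^2+y^2-1$ and $B=(q-u)^2+(q-y)^2-1$, which gives the stated condition. The exponent of $\Risk(1)$ is $\min_{u,y}\max\{A,B\}$. If $q\ge2$, then $A+B$ is minimized at $u=y=q/2$, where $A=B=r/2-1$. If $q\le2$, then $(1-1/q)A+B/q$ is minimized over the allowed rectangle at $(u,y)=(1,q-1)$, where $A=B=(q-1)^2$. \qed

\subsection{Proof of Corollary~\ref{CorSpiked}}

Let $\kappa=\min\{\kappa_\alpha,\kappa_\beta\}$ and $\omega=\sqrt{2\log n}$. For $0\le t\le\kappa$, put
\[
d(t)=\sigma_0\sqrt{s+\kappa_\alpha-t}+\sigma_1\sqrt{\kappa_\beta-t},\qquad a_t=\lceil m\alpha n^t\rceil,\qquad b_t=\lceil m\beta n^t\rceil .
\]
The function $d$ is strictly decreasing, and $d(\kappa)\ge\sigma_0\sqrt s$. The scaled gap $G=(\mu+Y_1-Y_0)/\omega$ is normal with mean $\sqrt r$ and variance $\tau^2/\omega^2$.

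Call an event \emph{negligible} if its probability decays faster than every power of $n$. Suppose that $n^c\le j\le3N/4$ for some $c>0$, and that $j/N=n^{-x+o(1)}$. Binomial Chernoff bounds show that, for each fixed $\eta>0$, the $j$th largest of $N$ independent standard normals is within $\eta\omega$ of $\sqrt x\,\omega$ outside a negligible event. Since $\kappa_\alpha,\kappa_\beta<1-s$, this applies to the ranks $a_t$ and $b_t$. So for fixed $t\in(0,\kappa)$ and $\eta>0$, outside a negligible event,
\begin{equation}\label{EqGap}
\text{the $(a_t,b_t)$-crossing occurs if $G\le d(t)-\eta$, and fails if $G\ge d(t)+\eta$.}
\end{equation}

\paragraph{Necessity.}
If~\eqref{EqSpiked} fails, then $d(t)+\tau\sqrt t>\sqrt r$ for some $t\in(0,\kappa)$. For small enough $\eta>0$ and large $n$, the event $\mathcal E=\{0\le G\le d(t)-\eta\}$ has probability at least $n^{-t+\eta}$. Indeed, its probability tends to one if $d(t)>\sqrt r$. Otherwise $\tau>0$, and its probability is $n^{-(\sqrt r-d(t)+\eta)^2/\tau^2+o(1)}$.

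By~\eqref{EqGap}, $p(a_t,b_t)\ge n^{-t+\eta}/2$ for large $n$. A top-$K$ procedure attaining the exponents would make the left side of~\eqref{EqCross} at most $n^{-t+o(1)}$, which is a contradiction.

For label-blind procedures, let $S$ be uniform and condition on $(Y_0,Y_1)$. This gives an independent model. On $\mathcal E$, some point lies within $\sigma_0\sqrt{s+\kappa_\alpha-t}\,\omega$ of the null mean and within $\sigma_1\sqrt{\kappa_\beta-t}\,\omega$ of the signal mean. On a unit interval around this point, $\nu_0$ has density at least $m\alpha n^{t-o(1)}$ and $\nu_1$ has density at least $m\beta n^{t-o(1)}$, uniformly on $\mathcal E$. Hence $D\ge1$ and $h(\lambda)/m\ge\beta n^{t-o(1)}$. Also $\lambda\ge\beta n^t$. By Theorem~\ref{ThmAll} and~\eqref{EqLargeD}, the conditional risk on $\mathcal E$ is at least $\beta n^{t-o(1)}$. Therefore $\Risk(\lambda)\ge\beta n^{\eta-o(1)}$, and the exponents are not attainable.

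\paragraph{Sufficiency.}
Assume~\eqref{EqSpiked}. Fix an integer $J\ge2$, and put $\epsilon=\kappa/J$ and $t_j=j\epsilon$. Choose $\eta>0$ such that $d$ drops by more than $2\eta$ between consecutive multiples of $\epsilon/2$ in $[0,\kappa]$.

Let $\omega\widehat G$ be the $\lceil m/2\rceil$th largest observation minus the $\lceil n/2\rceil$th largest. The first of these is at least the larger of the $\lceil m/2\rceil$th largest signal and the $\lceil m/2\rceil$th largest null. It is at most the same maximum with $\lceil m/4\rceil$ in place of $\lceil m/2\rceil$. The second lies between the null order statistics of ranks $\lceil n/2\rceil-m$ and $\lceil n/2\rceil$. So, outside a negligible event,
\begin{equation}\label{EqGhat}
\big|\widehat G-\max\{G,\sigma_0\sqrt s\}\big|\le\eta .
\end{equation}
Let $\hat\jmath$ be the least $j\in\{1,\dots,J-1\}$ with $\widehat G>d(t_j-\epsilon/2)$, and take $K=m+a_{t_{\hat\jmath}}-b_{t_{\hat\jmath}}$. If there is no such $j$, set $\hat\jmath=J$, and take $K=0$ if $\lambda\ge1$ and $K=n$ otherwise. This top-$K$ procedure is label-blind.

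The loss is at most $1+\lambda$, so negligible events can be ignored. We may thus assume~\eqref{EqGhat}, and~\eqref{EqGap} at $t_1,\dots,t_{J-1}$. If $\hat\jmath=j<J$, then $\max\{G,\sigma_0\sqrt s\}>d(t_j)+\eta$. Hence $G>d(t_j)+\eta$, and the $(a_{t_j},b_{t_j})$-crossing fails. As in the proof of Theorem~\ref{ThmTop}(a), this gives $V<a_{t_j}$ and $M<b_{t_j}$. Since $K\ge m/2$ for large $n$, the loss is at most $3\beta n^{t_j}$. If $\hat\jmath=J$, the loss is at most $\min\{1,\lambda\}=\beta n^{t_J}$.

For $j\ge2$, the event $\hat\jmath=j$ forces
\[
G\le d(t_{j-1}-\epsilon/2)+\eta<d(t_{j-2})\le\sqrt r-\tau\sqrt{t_{j-2}},
\]
which has probability at most $n^{-t_{j-2}}$. Summing over $j$, the risk is $O(J\beta n^{2\epsilon})$. Letting $J\to\infty$ slowly enough with $n$ gives risk at most $\beta n^{o(1)}$. \qed

\section{Discussion}

For independent statistics with one null law, one signal law and a known number of signals, the FDR--FNR tradeoff over all procedures is now determined up to universal constants, and to first order whenever $D\to\infty$. Conditioning extends the lower bounds to latent variable models, as in Corollary~\ref{CorSpiked}.

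The results have three limitations. When $D$ stays bounded, we do not obtain sharp constants. Under arbitrary dependence, the procedure behind the upper bound in Theorem~\ref{ThmTop}(b) uses the labels, and part (c) supplies a label-blind substitute only for comparable weights on the two errors. Finally, our procedures use $m$ and the two distributions, so the bounds are benchmarks against which adaptive methods can be measured. It would be interesting to know for which families of distributions the relative accuracy of Theorem~\ref{ThmSharp} can be reached adaptively.

\appendix

\section{Proofs of the technical tools}\label{AppTools}

\subsection{Proof of Lemma~\ref{LemCount}}

Put $b=h(z)$ and $a=b/z$. We may assume that $b>0$. Let $H$ be the probability measure $\min\{z\nu_0,\nu_1\}/b$. Then $n_0P\ge aH$ and $mQ\ge bH$, so there are probability measures $P^\circ$ and $Q^\circ$ with
\[
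P=\frac a{n_0}H+\Big(1-\frac a{n_0}\Big)P^\circ,\qquad Q=\frac bmH+\Big(1-\frac bm\Big)Q^\circ .
\]
Generate a sample of size $n-1$ from either $\Pi_{m,n_0-1}$ or $\Pi_{m-1,n_0}$ through these mixtures. Define $A$ and $B$ by requiring that $n_0-A$ draws come from $P^\circ$ and $m-B$ come from $Q^\circ$. The other $A+B-1$ draws come from $H$. Given $(A,B)$, the shuffled sample has the same law in both cases. So any test between the two laws can be simulated from $(A,B)$. As $g$ is the least weighted error of such a test, it is at least the corresponding quantity for $(A,B)$.

Let $\beta_0$ be the product of the laws $\mathrm{Bin}(n_0,a/n_0)$ and $\mathrm{Bin}(m,b/m)$, and write $\E_0$ for expectation under it. Under $\Pi_{m-1,n_0}$, the variables $A\sim\mathrm{Bin}(n_0,a/n_0)$ and $B\sim1+\mathrm{Bin}(m-1,b/m)$ are independent, so $(A,B)$ has density $B/b$ with respect to $\beta_0$. Under $\Pi_{m,n_0-1}$, its density is likewise $A/a$. Hence
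\begin{equation}\label{EqErasure}
g(1/z)\ge\E_0\min\Big\{\frac A{za},\frac Bb\Big\}=\frac{\E_0\min\{A,B\}}b .
\end{equation}
If $A,B\ge1$, then $\min\{A,B\}\ge AB/(A+B-1)$. Let $A'\sim\mathrm{Bin}(n_0-1,a/n_0)$ and $B'\sim\mathrm{Bin}(m-1,b/m)$ be independent. Size-biasing both variables and applying Jensen's inequality gives
\[
\E_0\min\{A,B\}\ge ab\,\E\frac1{1+A'+B'}\ge\frac{ab}{1+a+b}.
\]
Thus $g(1/z)\ge(1/a+1+z)^{-1}\ge\frac13\min\{a,1,1/z\}=\psi(z)/3$.

For $z=1$ we have $a=b=D$ and $\E_0(A-B)^2\le2D$. Therefore $\E_0\min\{A,B\}=D-\frac12\E_0|A-B|\ge D-\sqrt{D/2}$, and~\eqref{EqErasure} gives the second claim. \qed

\subsection{Proof of Lemma~\ref{LemHamming}}

With probability $n_0/n$, index $i$ is a null, and then $X_i$ and the remaining statistics have joint law $P\otimes\Pi_{m,n_0-1}$. With probability $m/n$, it is a signal, and their joint law is $Q\otimes\Pi_{m-1,n_0}$. The contribution of $i$ to $\E[\lambda V+M]$ is therefore at least
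\[
\frac1n\iint\min\{\lambda\,d\nu_0\,d\Pi_{m,n_0-1},\ d\nu_1\,d\Pi_{m-1,n_0}\}=\frac1n\,\E\,h(\lambda\xi).
\]
Summing over $i$ proves the lemma. \qed

\subsection{Proof of Lemma~\ref{LemUniform}}

The law of $\widehat h$ does not depend on $S$, so fix $S$. The $L_i$ are then independent. Put $c_i=L_i/(1+L_i)$ and $N(t)=\sum_ic_i\one\{L_i\le t\}$. Its mean is $B(t)=\nu_1(L\le t)$, and
\[
\widehat h(\theta)=\int_0^1N(\theta/u)\,du,\qquad h(\theta)=\int_0^1B(\theta/u)\,du .
\]
Let $\Delta=\sup_t|N(t)-B(t)|/\max\{B(t),D\}$. For $\theta\ge1$ we have $h(\theta)\ge D$, so
\[
|\widehat h(\theta)-h(\theta)|\le\Delta\,(h(\theta)+D)\le2\Delta\,h(\theta).
\]

For $k\ge0$, the set $J_k=\{t\ge0:B(t)\le2^kD\}$ is an interval starting at zero, and $\nu_1(L\in J_k)\le2^kD$. Let $\varepsilon_i$ be independent random signs. Symmetrization, followed by Doob's $L^2$ inequality conditionally on the data with the terms sorted by $L_i$, gives
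\begin{align*}
\E\sup_{t\in J_k}|N(t)-B(t)|&\le2\,\E\sup_{t\in J_k}\Big|\sum_i\varepsilon_ic_i\one\{L_i\le t\}\Big|\\
&\le4\Big(\E\sum_ic_i^2\,\one\{L_i\in J_k\}\Big)^{1/2}\le4\sqrt{2^kD},
\end{align*}
where we used $c_i^2\le c_i$. For $k\ge1$, we have $B(t)>2^{k-1}D$ on $J_k\setminus J_{k-1}$. Therefore
\[
\E\Delta\le\frac4{\sqrt D}\Big(1+\sum_{k\ge1}2^{1-k/2}\Big)\le\frac{24}{\sqrt D}.
\]
So the supremum over $\theta\ge1$ in the lemma has expectation at most $48/\sqrt D$. Exchanging nulls and signals replaces $h(\theta)$ by $\theta h(1/\theta)$ and $\widehat h(\theta)$ by $\theta\widehat h(1/\theta)$, and leaves $D$ unchanged. This gives the same bound over $\theta\le1$. \qed

\section{Proof of Proposition~\ref{PropExtra}}\label{AppProp}

\paragraph{Part (a).}
Take $n_0=m$ and the sample space $\{0,*,1\}$, with $P(*)=Q(*)=d/m$ and $P(0)=Q(1)=1-d/m$. Then $D=d$. Let $A$ and $B$ be the numbers of nulls and signals equal to $*$. Both can be read off from the data. Reject every $1$, and reject every $*$ as well if $A\le B$. Then $\FDP+\FNP\le\min\{A,B\}/m$, so~\eqref{EqT1} gives
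\[
\frac{\Risk(1)}{\Thr(1)}\le\Big(1+\frac dm\Big)\Big(1-\frac{\E|A-B|}{2d}\Big).
\]
Let $m=d^2\to\infty$. The central limit theorem and the bound $\E(A-B)^2\le2d$ give $\E|A-B|\sim2\sqrt{d/\pi}$, which proves the claim.

\paragraph{Part (b).}
Repeat the block construction of Section~\ref{SecProofAll} with $2m+1$ blocks of size $k=\lfloor n/(2m+1)\rfloor\ge n/(6m)$. Draw the set of signal blocks uniformly from the $2\binom{2m+1}m$ sets of size $m$ or $m+1$. Since $V'\le\min\{V,m+1\}$, the loss is at least $(\lambda V'+M')/(2m+2)$.

Consider a set $A$ of $m$ blocks and one of the $m+1$ blocks $i\notin A$. The laws of the data under $A$ and $A\cup\{i\}$ differ only in block $i$. Hence
\[
\lambda\,\P_A[i\text{ is rejected}]+\P_{A\cup\{i\}}[i\text{ is not rejected}]\ge\int\min\{\lambda\,dP',dQ'\}=:\frac{h'(\lambda)}m .
\]
Summing over all pairs $(A,i)$ gives $\E[\lambda V'+M']\ge(m+1)h'(\lambda)/(2m)$. The average risk is therefore at least $h'(\lambda)/(4m)$. Finally,~\eqref{EqBlock} with $mk\ge n_0/6$ gives $h'\ge(1-e^{-1/6})\bar h\ge\bar h/7$. \qed

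\end{document}
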